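# The Breakdown Point of Manifold Learning on Noisy High Dimensional Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peterfreund and Gavish located the noise level at which classical Multidimensional Scaling (MDS) breaks down, and predicted that essentially every manifold learning method has such a level. We determine the highest noise level that can be tolerated by any method that adds up arbitrary functions of the distances among $D$ points at a time. The data distribution is any bounded one, and for a fixed manifold $D$ may be proportional to the sample size $n$. The answer depends on an effective dimension $K$. If $K\ll n^{1/3}$, all these methods fail beyond the MDS level, with the exact constant. For symmetric distributions this holds up to $K\ll n^{1/2}$. Both exponents are sharp. Past $n^{1/3}$ a new critical level appears, and we give a polynomial-time algorithm that recovers a suitable dataset exactly almost up to that level, far beyond the reach of MDS and of nearest neighbors. We also prove breakdown theorems for kernel eigenvectors and for all algorithms built on a sparse nearest-neighbor graph.

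## 1. Introduction

A manifold learning method receives the pairwise distances of a point cloud and tries to describe its shape. Consider clean points $a_1,\dots,a_n$ drawn independently from a distribution $\mu$ on $\mathbb R^p$. Each is measured with white noise, and the method sees only
$$\Delta_{ij}=\|b_i-b_j\|^2,\qquad b_i=a_i+\sigma z_i,\qquad z_i\sim\mathcal N(0,I_p).$$

Let $\lambda_1$ be the largest eigenvalue of the covariance of $\mu$. For data of bounded linear dimension, Peterfreund and Gavish [1] showed that MDS loses the signal entirely once $\sigma$ exceeds $\sigma_{\rm MDS}$, where
$$\sigma_{\rm MDS}^2=\lambda_1\sqrt{n/p}.$$
This is an instance of the Baik–Ben Arous–Péché (BBP) transition [2, 3]. They conjectured that breakdown at a critical noise level is common to nearly all manifold learning methods.

MDS is linear and makes no use of curvature, clusters or locality. One might therefore expect a nonlinear method, especially one that knows $\mu$, to tolerate more noise. This paper determines when that is possible.

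### 1.1 A breakdown point shared by all methods of low order

Let $R$ be the radius of $\mu$ about its mean. We call $K=R^2/\lambda_1$ the *effective dimension*. Define two more noise levels by
$$\sigma_{\rm NN}^2=\frac{R^2}{\sqrt p},\qquad \sigma_{\rm seed}^2=\frac{R^2}{\sqrt p}\Big(\frac nK\Big)^{1/4}.$$

A statistic has *order* $D$ if it is a sum of functions, each depending on the distances among at most $D$ points. Our first contribution (Theorem 1) is that statistics of low order are almost pure noise as soon as $\sigma$ is above $\sigma_{\rm MDS}$ and well above the other two levels. Such statistics cannot estimate any property of the clean cloud. The level $\sigma_{\rm seed}$ drops out if $\mu$ is *balanced*, meaning that its symmetries fix no point except its mean.

### 1.2 Where MDS stops being optimal

Our second contribution (Theorem 2) is that each of the three levels is needed. The resulting picture is Table 1.

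| Effective dimension | Arbitrary $\mu$ | Balanced $\mu$ |
|---|---|---|
| $K\ll n^{1/3}$ | $\sigma_{\rm MDS}$ | $\sigma_{\rm MDS}$ |
| $n^{1/3}\ll K\ll n^{1/2}$ | $\sigma_{\rm seed}$ | $\sigma_{\rm MDS}$ |
| $n^{1/2}\ll K\ll n$ | $\sigma_{\rm seed}$ | $\sigma_{\rm NN}$ |
| $n\ll K\le n^{O(1)}$ | $\sigma_{\rm NN}$ | $\sigma_{\rm NN}$ |

*Table 1. The highest noise level at which some statistic of low order is informative for some distribution in the class, when $p\ge n$ and $p\asymp n$. Here $\ll$ hides a power of $n$. The entries $\sigma_{\rm MDS}$ are exact up to a factor $1+o(1)$, and the others up to $n^{o(1)}$.*

The level $\sigma_{\rm seed}$ comes from a mechanism that is neither spectral nor local. The norms of all the points, taken together, can reveal one small part of the dataset. The rest can then be traced outward from this seed.

### 1.3 Standard algorithms

Our third contribution concerns methods in current use. Theorem 3 transfers Theorem 1 to eigenvectors of kernel matrices and graph Laplacians, for any bounded kernel and any bandwidth. Theorem 4 treats every algorithm that uses only a sparse nearest-neighbor graph and its local distances, such as Isomap and LLE. These all fail near $\sigma_{\rm NN}$, whatever their running time.

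### 1.4 Examples

Take $p\ge n$ and $\sigma\ge(1+\varepsilon)\sigma_{\rm MDS}$.

**Helix.** For the helix of [1], or any fixed compact manifold, $K$ is bounded. Statistics of order up to $cn$ then have squared correlation $O(1/n)$ with every function of the clean cloud.

**Clusters.** Equidistant clusters of equal weight are balanced, and $K$ is their number minus one. The bound holds up to order $cn/(K^2\log 2K)$.

**Shifted or rotated images.** The uniform distribution on any orbit of a compact group of isometries is balanced, so the same bound applies.

### 1.5 Related work

*Manifold learning in noise.* El Karoui [4], Ding and Wu [5], and Ding and Ma [6] analyze particular kernel matrices built from noisy clouds. Damrich and Kobak [7] study the noise tolerance of non-metric MDS. The instability of nearest neighbors in high dimension goes back to [8]. These works do not bound what other methods could achieve.

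*Low-degree lower bounds.* Schramm and Wein [9] introduced the low-degree framework for estimation. The closest results to ours are the following.

- Sohn and Wein [10] reach the BBP threshold, at degree a power of $n$, for spiked Wigner matrices whose factors have i.i.d. entries. Their rank may be any $o(n)$, so neither result contains the other.
- Even, Giraud and Verzelen [11] reach it for mixtures with i.i.d. Gaussian centers, as predicted in [12].
- Fu, Jones, Sohn and Wein [13] reach degree $o(n)$ in the rank-one Wigner model with a fixed prior (see also [14]). They also find the optimal error on the informative side of the threshold.

Theorem 1 assumes no structure on $\mu$, lets it vary with $n$, and allows non-polynomial statistics. Our notion of order is a per-point version of Kunisky's coordinate degree [15].

*Techniques.* As in [9, 10, 13], we expand in the underlying independent variables. Lemma 2 compares a Wishart model with a Wigner model; algorithmic reductions between such models appear in [16]. Reading a directed graph as a product of operators, as in Lemma 3, is an idea of Mingo and Speicher [17]. Growth from a seed is familiar from spatially coupled compressed sensing [18].

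### 1.6 Outline

Section 2 gives the definitions, Section 3 the theorems, and Section 4 a discussion of their scope. Section 5 contains the proofs.

## 2. Problem setup

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. For a set $S$ we write $S+j$ and $S-i$ for adding and removing an element. The Euclidean and operator norms are both $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm.

The $n\times p$ matrices $A,B,Z$ have rows $a_i,b_i,z_i$. With $H=I-\frac1n\mathbf 1\mathbf 1^\top$, the matrix diagonalized by MDS is
$$\Gamma=-\tfrac12H\Delta H=HBB^\top H.$$

### 2.2 Setup

Distances are unchanged by translation, so we take $\mu$ to have mean zero. It is supported in the ball of radius $R$, and $\lambda_1>0$. It may depend on $n$ and $p$, and its linear span may have any dimension.

**Definition 1.** The distribution $\mu$ is *balanced* if no nonzero vector is fixed by all the orthogonal maps that preserve $\mu$.

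Centrally symmetric distributions are balanced, as are centered uniform distributions on orbits.

### 2.3 Statistics of a given order

**Definition 2.** A *statistic of order $D$* is a random variable
$$f=\sum_{S\subset[n],\ |S|\le D}f_S\big((\Delta_{ij})_{i,j\in S}\big)$$
with square-integrable summands. Its *explained fraction* is
$$\mathcal E(f)=\frac{\operatorname{Var}(\mathbb E[f\mid A])}{\operatorname{Var}(f)}.$$

The summands may depend on $\mu$ and $\sigma$, and need not be efficiently computable. A polynomial of degree $d$ in the entries of any bounded kernel matrix has order $2d$.

By Cauchy–Schwarz, every square-integrable function $g$ of the clean cloud satisfies
$$\mathbb E(f-g)^2\ge(1-\mathcal E(f))\operatorname{Var}(g).$$
For example, $g$ may be the geodesic distance between two points, or the indicator that they share a cluster. If $\mathcal E(f)$ is small, then $f$ estimates $g$ hardly better than a constant does.

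## 3. Results

Set
$$\delta=\max\Big\{\frac1n,\ \Big(\frac{\sigma_{\rm NN}}\sigma\Big)^4,\ \Big(\frac{\sigma_{\rm seed}}\sigma\Big)^8\Big\},$$
omitting the last term if $\mu$ is balanced.

**Theorem 1 (Breakdown).** *For every $\varepsilon\in(0,1]$ there are $c,C>0$, depending only on $\varepsilon$, with the following property. Suppose that $n\le p^{3/2}$ and*
$$\sigma\ge(1+\varepsilon)\,\sigma_{\rm MDS},\qquad 1\le D\le c\,\min\Big\{p,\ \frac1{\delta\log(en\delta)}\Big\}.$$
*Then every nonconstant statistic $f$ of order $D$ satisfies $\mathcal E(f)\le C\delta$.*

When $\sigma\ge\sigma_{\rm MDS}$ we have $\delta\le K^3/n$, and $\delta\le K^2/n$ in the balanced case. This gives the exponents in Table 1. The next result shows that none of the three levels can be lowered.

**Theorem 2 (Sharpness).** *Fix $\varepsilon>0$ and let $n\to\infty$.*

*(a) Suppose that $n/p\to\beta\in(0,\infty)$, $K=o(n)$ and $\sigma\le\sigma_{\rm MDS}/(1+\varepsilon)$. With probability tending to one, the leading eigenvector of $\Gamma$ has correlation at least $c(\varepsilon,\beta)>0$ with some linear coordinate of the clean cloud.*

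*(b) Suppose that $p\ge n$ and $\sigma\le n^{-\varepsilon}\sigma_{\rm NN}$. Outside an event of superpolynomially small probability,*
$$\big|\Delta_{ij}-2p\sigma^2-\|a_i-a_j\|^2\big|\le n^{-\varepsilon}R^2\qquad\text{for all } i\ne j.$$
*In particular, for polynomially many equidistant clusters of equal weight, a statistic of order two has $\mathcal E(f)\to1$.*

*(c) Fix $\gamma\in(1/3,1)$ and let $p\ge n$. There are distributions with $K\asymp n^\gamma$ for which the following holds whenever $\sigma\le n^{-\varepsilon}\sigma_{\rm seed}$. A polynomial-time algorithm, given $\mu$, $\sigma$ and $\Delta$, recovers every $a_i$ exactly with probability tending to one. Moreover, a statistic of bounded order has $\mathcal E(f)\to1$.*

We turn to standard algorithms. Spectral methods embed the data using eigenvectors from a thinly populated part of a spectrum. Past the breakdown point, these eigenvectors are nearly orthogonal to any given centered function on the manifold.

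**Theorem 3 (Spectral methods).** *Assume the hypotheses of Theorem 1. Let $M$ be a symmetric $n\times n$ matrix with $\|M\|\le1$, whose entries are statistics of order $m$ with bounded summands. For an interval $J$, let $\Pi_J$ be the spectral projection of $M$ onto $J$. Let $N_J$ count the eigenvalues within distance $Cm(\log n)/D$ of $J$.*

*Then for every $\varphi:\mathbb R^p\to[-1,1]$ with $\int\varphi\,d\mu=0$, the vector $\boldsymbol\varphi=(\varphi(a_i))_{i\le n}$ satisfies*
$$\tfrac1n\,\mathbb E\|\Pi_J\boldsymbol\varphi\|^2\le C\sqrt{\delta\,(1+\mathbb EN_J)}.$$

For a fixed manifold and $p\ge n$, the right side tends to zero whenever $\mathbb EN_J=o(n)$. Kernel PCA and the unnormalized graph Laplacian have $m=2$ after rescaling.

Diffusion maps use a kernel with values in $[0,1]$, divided by the square roots of the degrees. Replace $x^{-1/2}$ by a truncation of its binomial series at $x=n$. The terms are nonnegative, so the matrix still has norm at most one. With $m=O((n/d)\log n)$, it is within $n^{-10}$ of the symmetric diffusion matrix whenever all degrees are at least $d\ge1$.

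Finally, let $\mathcal N_i$ be the set of the $k$ nearest neighbors of $b_i$. Let $\mathcal G_k$ consist of all the sets $\mathcal N_i$, together with all distances within each $\mathcal N_i+i$.

**Theorem 4 (Neighbor graphs).** *Let $\ell=k\log n$ and $n\to\infty$. Suppose that $\ell^{20}\le\min(n,p)$ and $\sigma\ge\ell^5\sigma_{\rm NN}$. Then for each fixed $m$, the joint law of $(a_1,\dots,a_m)$ and $\mathcal G_k$ is within $o(1)$ of the product of its marginals in total variation.*

## 4. Discussion

*The restriction on order.* Some restriction in Theorem 1 is unavoidable. For a large constant number of clusters, exhaustive search succeeds above $\sigma_{\rm MDS}$ [19]. Every square-integrable statistic has order $n$, so the range $D\le cn$ for bounded $K$ is optimal up to the constant.

*What is not proved.* Theorem 1 is unconditional for the class it covers, but it is not a lower bound against all polynomial-time algorithms. We also do not determine the best achievable loss when $\sigma<\sigma_{\rm MDS}$.

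*Local and global methods.* For a fixed manifold, $\sigma_{\rm MDS}/\sigma_{\rm NN}\asymp n^{1/4}$. By Theorems 2(a) and 4, there is a wide range of noise levels in which MDS is informative while a sparse neighbor graph is not. In this range, passing to the graph discards the signal.

*Symmetry.* The seed in Theorem 2(c) is found through the vector $\mathbb E[\|a\|^2a]$. Such vectors vanish for balanced distributions. In the proof of Theorem 1 they appear as bridges in a graph, and bridges are the only source of the term $\sigma_{\rm seed}$.

## 5. Proofs

### 5.1 Notation

We rescale so that $\sigma=1$. We use polynomials in the entries $(w_{ij})_{i\le j}$ of a symmetric matrix. Such a polynomial has *order* $D$ if each monomial involves at most $D$ indices from $[n]$.

A multi-index is $\alpha=(\alpha_{ij})_{i\le j}$. We set $\alpha_{ji}=\alpha_{ij}$, $|\alpha|=\sum_{i\le j}\alpha_{ij}$ and $\alpha!=\prod_{i\le j}\alpha_{ij}!$. Increasing $\alpha_{ij}$ by one gives $\alpha+ij$.

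Theorem 1 is proved in three steps. Section 5.2 bounds $\mathbb Ef^2$ from below by the derivatives of $\mathbb E[f\mid A]$ with respect to the clean inner products. Section 5.3 introduces a norm that controls the moments of an arbitrary $\mu$. Section 5.4 uses this norm to bound $\operatorname{Var}(\mathbb E[f\mid A])$ from above by the same derivatives.

### 5.2 A lower bound on the second moment

Fix $A\in\mathbb R^{n\times p}$. For a polynomial $P$ in the entries of $Y\in\mathbb R^{n\times p}$ and for $u\in[0,1]$, put
$$\|P\|_u^2=\sum_{\nu\in\mathbb N^{n\times p}}\frac{u^{|\nu|}}{\nu!}\big(\partial^\nu P(A)\big)^2 .$$
Differentiating in $u$ gives
$$\frac d{du}\|P\|_u^2=\sum_{i,c}\|\partial_{ic}P\|_u^2.\tag{1}$$

**Lemma 1.** *Let $k+D\le p$, and suppose the last $p-k$ columns of $A$ form a matrix of norm at most $b$. Let $g_1,\dots,g_n$ be polynomials whose monomials each involve at most $D$ rows of $Y$. Then*
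$$\sum_{c=1}^p\Big\|\sum_jY_{jc}\,g_j\Big\|_u^2\ge\rho(u)\sum_j\|g_j\|_u^2,\qquad \rho(u)=\Big(\sqrt{u(p-k-D)}-b\Big)_+^2 .$$

*Proof.* We may assume $u>0$. Put $y=Y-A$. The monomials in $y$ are orthogonal, and multiplication by $y_{jc}$ is adjoint to $u\partial_{jc}$. Hence
$$\sum_{c>k}\Big\|\sum_jy_{jc}g_j\Big\|_u^2=u(p-k)\sum_j\|g_j\|_u^2+u\sum_j\langle g_j,(\Omega g)_j\rangle_u,\tag{2}$$
where $(\Omega g)_j=\sum_l\sum_{c>k}y_{lc}\,\partial_{jc}g_l$.

We claim that the last sum in (2) is at least $-D\sum_j\|g_j\|_u^2$. The operator $\Omega$ preserves degree and does not act on the first $k$ columns. So we may assume that
$$g_{i_0}=\sum T(i_0;\,i_1c_1,\dots,i_Nc_N)\,y_{i_1c_1}\cdots y_{i_Nc_N},$$
where all $c_r>k$ and $T$ is symmetric in the $N$ pairs. The norm of $g$ is then a constant multiple of the Euclidean norm of $T$.

For fixed $c_1,\dots,c_N$, the operator $\Omega$ acts on the word $(i_0,\dots,i_N)$ as the sum of transpositions $\sum_{r=1}^N(0\ r)$. This is a Jucys–Murphy element. On an irreducible representation of the symmetric group, each of its eigenvalues is the column index minus the row index of a box of the Young diagram [20].

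The words supporting $T$ have at most $D+1$ distinct letters. By Young's rule, the span of such words contains only Young diagrams with at most $D+1$ rows. The eigenvalues are therefore at least $-D$, which proves the claim.

Thus (2) is at least $u(p-k-D)\sum_j\|g_j\|_u^2$. Also
$$\sum_{c>k}\Big\|\sum_jA_{jc}g_j\Big\|_u^2\le b^2\sum_j\|g_j\|_u^2.$$
Drop the terms $c\le k$ and apply the triangle inequality. ∎

**Lemma 2.** *Let $f$ be a polynomial of order $D$ in the entries of $BB^\top$, where $B=A+Z$. There is a polynomial $\Phi$ of order $D$ such that $\mathbb E_Zf=\Phi(AA^\top)$ for all $A$. Moreover, whenever $0\le v\le p-D-4(p\|A\|_F^2)^{1/3}$,*
$$\mathbb E_Zf^2\ \ge\ \sum_\alpha\frac{v^{|\alpha|}}{\alpha!}\big(\partial^\alpha\Phi(AA^\top)\big)^2 .$$

*Proof.* The expectation of each monomial of $f$ is an orthogonally invariant polynomial in at most $D$ rows of $A$. By the first fundamental theorem of invariant theory, it is a polynomial in their inner products. This gives $\Phi$.

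For a polynomial $\Xi$ in the variables $w_{ij}$, write $\|\Xi\|_u$ for the norm of $Y\mapsto\Xi(YY^\top)$. The Hermite expansion of $f$ in $Z$ gives $\mathbb E_Zf^2=\|\Phi\|_1^2$.

By rotation invariance we may assume that the columns of $A$ are orthogonal, with decreasing norms. Lemma 1 then applies with
$$k=\lfloor(p\|A\|_F^2)^{1/3}\rfloor,\qquad b=\|A\|_F/\sqrt{k+1}.$$
If $\Xi$ has order $D$, then
$$\partial_{ic}\,[\Xi(YY^\top)]=\sum_jY_{jc}\,(1+\mathbf 1_{i=j})\,(\partial_{w_{ij}}\Xi)(YY^\top).$$
So (1) and Lemma 1 give
$$\frac d{du}\|\Xi\|_u^2\ge2\rho(u)\sum_{i\le j}\|\partial_{w_{ij}}\Xi\|_u^2.$$

Let $v(u)=2\int_u^1\rho$. Applying the last inequality to each $\Xi=\partial^\alpha\Phi$ shows that the finite sum
$$\sum_\alpha\frac{v(u)^{|\alpha|}}{\alpha!}\|\partial^\alpha\Phi\|_u^2$$
is nondecreasing in $u$. Comparing $u=1$ with $u=0$ proves the lemma for all $v\le v(0)$.

Finally, put $p'=p-k-D$. Since $\rho(u)\ge up'-2b\sqrt{up'}$,
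$$v(0)\ge p'-3b\sqrt p\ge p-D-4(p\|A\|_F^2)^{1/3}.\qquad∎$$

### 5.3 Diagrams

In Lemmas 3–5, $x,x_1,x_2,\dots$ are i.i.d. vectors with mean zero, $\|x\|^2\le t$, and covariance of norm at most $\lambda_0$. We fix $\lambda\ge\lambda_0$ and $\tau\ge\max(\lambda,t)$, and assume that
$$\text{the law of }x\text{ is balanced},\qquad\text{or}\qquad t^3\lambda_0\le\tau^2\lambda^2.\tag{3}$$

A *diagram* on $S\subset[n]$ is a finite multigraph $G$, with loops allowed, whose vertices are the *roots* $S$ and a set $I$ of *internal* vertices. Every component must contain a root. If $E$ is the edge multiset, the *value* and *weight* of $G$ are
$$[G]\big((x_i)_{i\in S}\big)=\mathbb E_{(x_v)_{v\in I}}\prod_{vv'\in E}\langle x_v,x_{v'}\rangle,\qquad \omega(G)=\lambda^{|I|}\,\tau^{|E|-|I|}.$$

**Lemma 3.** *If $\|x_i\|^2\le t$ for all roots $i$, then $|[G]|\le\omega(G)$.*

*Proof.* We use induction on the number of edges, and prove at the same time that
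$$\|[G]\|_{L^2}\le(t/\tau)\,\omega(G)\qquad\text{if $G$ has one root and at least one edge.}\tag{4}$$

Merge the roots into one vertex $o$, with each edge end at $o$ keeping its vector $x_i$. Consider the blocks of the merged graph, that is, its loops, bridges and maximal 2-connected pieces. A block $Q$ containing $o$, together with everything attached at its other vertices, is called a *branch*.

Values and weights multiply over branches, so it suffices to treat one branch. For (4), we then use the $L^2$ bound on one branch and the uniform bound on the others.

For $v\in Q-o$, let $G_v$ be the part attached at $v$, viewed as a diagram with root $v$. Put $\chi_v=[G_v]$. By induction, $|\chi_v|\le\omega(G_v)$.

*Case 1: $Q$ is a loop.* The value is at most $t$ and the weight is $\tau$.

*Case 2: $Q$ is a bridge $ov$.* Here $\omega(G)=\lambda\,\omega(G_v)$ and $[G]=\langle x_i,h\rangle$, where $h=\mathbb E[x\,\chi_v(x)]$.

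If $G_v$ has no edge, then $h=\mathbb Ex=0$. If the law is balanced, then $h=0$ too: $\chi_v$ is invariant under every symmetry of the law, so $h$ is a fixed vector. Otherwise (4) gives
$$\|h\|\le\sqrt{\lambda_0}\,(t/\tau)\,\omega(G_v).$$
By (3), $|[G]|\le\sqrt t\,\|h\|\le\omega(G)$. Also $\|[G]\|_{L^2}\le\sqrt{\lambda_0}\,\|h\|\le(t/\tau)\,\omega(G)$.

*Case 3: $Q$ is 2-connected,* possibly a bundle of parallel edges. Choose an edge $oo'$. By the $st$-numbering theorem [21], the vertices of $Q$ can be ordered from $o$ to $o'$ so that every other vertex has both an earlier and a later neighbor. Direct all edges forward, then reverse one edge $oo'$. Each $v\ne o$ now has $r\ge1$ incoming and $r'\ge1$ outgoing edges.

Associate with $v$ the operator
$$T_v=\mathbb E\big[\chi_v(x)\,x^{\otimes r'}(x^{\otimes r})^\top\big].$$
A tensor $U$ with $r\ge1$ indices can be viewed as a matrix acting on one of them. This gives
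$$\mathbb E\langle U,x^{\otimes r}\rangle^2\le t^{r-1}\,\mathbb E\|Ux\|^2\le\lambda t^{r-1}\|U\|_F^2.$$
By Cauchy–Schwarz, $\|T_v\|\le\omega(G_v)\,\lambda\,t^{(r+r')/2-1}$.

To compute $[G]$, start with the tensor product of the vectors on the edges leaving $o$. Apply the $T_v$ in order, each to the factors indexed by its incoming edges. Then pair the result with the vector on the edge entering $o$. If $Q$ has $e$ edges and $q$ vertices other than $o$, this gives
$$|[G]|\le\lambda^q\,t^{e-q}\prod_v\omega(G_v).$$
Since $e-q\ge1$, the right side is at most $(t/\tau)\,\omega(G)$. ∎

For a polynomial $\phi$ that is a finite linear combination of diagram values on $S$, define
$$\|\phi\|_S=\inf\Big\{\sum_G|c_G|\,\omega(G):\ \phi=\sum_Gc_G[G]\Big\}.$$
Lemma 3 gives $\|\phi\|_{L^2}\le\|\phi\|_S$. For $S=\emptyset$ the norm is the absolute value. Let $\mathsf E_i$ denote expectation over $x_i$, and let $\mathsf C_i=\mathrm{Id}-\mathsf E_i$.

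**Lemma 4.** *Enlarging $S$ does not increase $\|\phi\|_S$. For $i,j\in S$:*

1. *$\|\mathsf E_i\phi\|_{S-i}\le\|\phi\|_S$, and hence $\|\mathsf C_i\phi\|_S\le2\|\phi\|_S$.*
2. *$\|\langle x_i,x_j\rangle\phi\|_S\le\tau\|\phi\|_S$.*
3. *$\|\mathsf E_j[\langle x_i,x_j\rangle\phi]\|_{S-j}\le\lambda\|\phi\|_S$ if $i\ne j$.*
4. *Replacing $x_i$ by $ux_i$ and averaging over a probability distribution for $u\in[0,1]$ does not increase $\|\phi\|_S$.*

*Proof.* It suffices to check each statement on one diagram. Enlarging $S$ adds isolated roots.

For item 1, suppose the component of $i$ contains another root. Then $i$ becomes internal, and the weight is multiplied by $\lambda/\tau\le1$. Otherwise the component becomes a scalar, which Lemma 3 bounds by its weight.

Item 2 adds an edge. Item 3 adds an edge and an internal vertex, whose component contains the root $i$. In item 4 the value is multiplied by an average of $u^{\deg i}$. ∎

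### 5.4 An upper bound on the explained variance

**Lemma 5.** *Suppose that $\lambda\sqrt n\le s<1$ and $n\tau^2\ge1$. There are $c,C>0$, depending only on $s$, with the following property. Let $W=(\langle x_i,x_j\rangle)_{i,j\le n}$, and let $\Phi$ be a polynomial of order $D$, where $1\le D\le c/(\tau^2\log(en\tau^2))$. Then*
$$\operatorname{Var}\Phi(W)\le C\tau^2V,\qquad V=\sum_\alpha\frac{\mathbb E\,(\partial^\alpha\Phi(W))^2}{\alpha!}.$$

*Proof.* Regard $F_\alpha=\partial^\alpha\Phi(W)/\sqrt{\alpha!}$ as a polynomial in $x_1,\dots,x_n$. Its Hoeffding decomposition is
$$F_\alpha=\sum_SF_{S,\alpha},\qquad F_{S,\alpha}=\prod_{i\in S}\mathsf C_i\prod_{i\notin S}\mathsf E_i\,F_\alpha.$$
We have $F_{S,\alpha}=0$ when $|S|>D$.

Put $\eta=(1-s)/3$ and $\theta=2/\eta$. Define
$$\psi(S,\alpha)=\theta^{|S|}\|F_{S,\alpha}\|_S,\qquad Q_N^2=\sum_{|\alpha|=N}\sum_S|S|\,\psi(S,\alpha)^2 .$$
Orthogonality of the decomposition and Jensen's inequality give
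$$\operatorname{Var}\Phi(W)\le Q_0^2,\qquad\sum_\alpha\psi(\emptyset,\alpha)^2\le V.\tag{5}$$
We will bound $Q_N$ in terms of $Q_{N+1}$, and then bound $Q_N$ crudely for one large $N$.

*Step 1: a pointwise recursion.* Fix $i\in S$. Integrating along the segment from $0$ to $x_i$ gives
$$F_\alpha=F_\alpha\big|_{x_i=0}+\sum_{j=1}^n\sqrt{\alpha_{ij}+1}\,\langle x_i,x_j\rangle\,\mathsf J_{ij}F_{\alpha+ij}.$$
Here $\mathsf J_{ij}$ replaces $x_i$ by $ux_i$ and integrates over $[0,1]$, against $du$ if $j\ne i$ and against $2u\,du$ if $j=i$.

Apply $\prod_{l\in S}\mathsf C_l\prod_{l\notin S}\mathsf E_l$. The first term vanishes. In the $j$-th term, the operators with $l\notin\{i,j\}$ commute with $\langle x_i,x_j\rangle\mathsf J_{ij}$. So a component $F_{T,\alpha+ij}$ contributes only if $T$ agrees with $S$ outside $\{i,j\}$.

If $j\notin S$, the components with $j\notin T$ vanish, because $\mathbb Ex_j=0$. This leaves $T=S-i+j$ and $T=S+j$. For $T=S-i+j$ the resulting term is linear in $x_i$, so $\mathsf C_i$ leaves it unchanged. Lemma 4 now gives
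$$\begin{aligned}\psi(S,\alpha)\le{}&\lambda\sum_{j\notin S}\sqrt{\alpha_{ij}+1}\;\psi(S-i+j,\alpha+ij)\\&+\eta\lambda\sum_{j\notin S}\sqrt{\alpha_{ij}+1}\;\psi(S+j,\alpha+ij)\\&+4\theta^2\tau\sum_{j\in S}\ \sum_{S\setminus\{i,j\}\subset T\subset S}\sqrt{\alpha_{ij}+1}\;\psi(T,\alpha+ij).\end{aligned}\tag{6}$$

*Step 2: contraction.* Take the $\ell^2$ norm of (6) over all triples $(S,\alpha,i)$ with $|\alpha|=N$ and $i\in S$. The left side becomes $Q_N$.

Let $d_\alpha(j)=\sum_{l\ne j}\alpha_{jl}$, so that $\sum_j(d_\alpha(j)+1)\le n+2N$. By Cauchy–Schwarz, the square of the first sum in (6) is at most
$$(n+2N)\sum_{j\notin S}\frac{\beta_{ij}}{d_\beta(j)}\,\psi(T,\beta)^2,\qquad T=S-i+j,\quad\beta=\alpha+ij.$$
The tuple $(T,\beta,i,j)$ determines $(S,\alpha)$. Moreover $j\in T$ and $\sum_{i\ne j}\beta_{ij}/d_\beta(j)=1$. Summing over the triples therefore gives at most $(n+2N)Q_{N+1}^2$. The second sum obeys the same bound, with $T=S+j$.

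The third sum has at most $4|S|$ terms. In each of them $S=T\cup\{i,j\}$, so $|S|\le|T|+2$. Also $\sum_{i,j}\beta_{ij}\le2(N+1)$. By Cauchy–Schwarz and (5), its squared $\ell^2$ norm is at most
$$8(N+1)\sum_{|\beta|=N+1}\sum_T(|T|+2)\,\psi(T,\beta)^2\le25(N+1)\big(Q_{N+1}+\sqrt V\big)^2 .$$

Combining the three bounds,
$$Q_N\le(1+\eta)\lambda\sqrt{n+2N}\;Q_{N+1}+20\theta^2\tau\sqrt{N+1}\,\big(Q_{N+1}+\sqrt V\big).$$
Since $\lambda\sqrt n\le1-3\eta$ and $\lambda\le\tau$, the total coefficient of $Q_{N+1}$ is at most $1-2\eta+23\theta^2\tau\sqrt{N+1}$.

Let $c_1=(\eta/(23\theta^2))^2$ and $N_0=\lfloor c_1/\tau^2\rfloor$. For $N<N_0$ this coefficient is at most $1-\eta$. Iterating, and using $\sum_N(1-\eta)^N\sqrt{N+1}<\infty$, we obtain
$$Q_0\le(1-\eta)^{N_0}Q_{N_0}+C\tau\sqrt V.\tag{7}$$

*Step 3: the remainder.* This is where the order of $\Phi$ is used. The monomial $W^\nu$ is a diagram on $[n]$ of weight $\tau^{|\nu|}$. Taylor expansion at zero therefore gives
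$$\|F_\alpha\|_{[n]}\le\frac1{\sqrt{\alpha!}}\sum_\nu|\partial^{\alpha+\nu}\Phi(0)|\,\frac{\tau^{|\nu|}}{\nu!}.$$
Now expand each derivative at zero about a realization of $W$, whose entries are at most $\tau$ in absolute value. With the right side evaluated at that realization, we get
$$\|F_\alpha\|_{[n]}\le\sum_\nu|F_{\alpha+\nu}|\binom{\alpha+\nu}{\alpha}^{1/2}\frac{(2\tau)^{|\nu|}}{\sqrt{\nu!}}.$$

Only those $\nu$ that involve at most $D$ indices contribute. Put $L=(en/D)^D$, which bounds the number of subsets of $[n]$ of size at most $D$. The sum of $(4\tau^2/\eta)^{|\nu|}/\nu!$ over the contributing $\nu$ is at most $Le^{4\tau^2D^2/\eta}$. By Cauchy–Schwarz,
$$\|F_\alpha\|_{[n]}^2\le Le^{4\tau^2D^2/\eta}\sum_\nu F_{\alpha+\nu}^2\binom{\alpha+\nu}\alpha\eta^{|\nu|}.$$

Sum this over $|\alpha|=N_0$. By Vandermonde's identity, the coefficient of $F_\beta^2$ in the resulting double sum is
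$$\binom{|\beta|}{N_0}\eta^{|\beta|-N_0}\le(1-\eta)^{-N_0}.$$
Take expectations, and use the bound $\|F_{S,\alpha}\|_S\le2^{|S|}\|F_\alpha\|_{[n]}$ from Lemma 4. This gives
$$(1-\eta)^{2N_0}Q_{N_0}^2\le e^{-\eta N_0}\,D\,(2\theta)^{2D}L^2\,e^{4\tau^2D^2/\eta}\,V.\tag{8}$$

Take $c<1$. The function $D\log(en/D)$ is increasing for $D\le n$, so the hypothesis on $D$ implies
$$D\log(en/D)\le\frac{c\,(2+\log(1/c))}{\tau^2},\qquad\tau^2D^2\le\frac{c^2}{\tau^2},\qquad\tau^2\le c.$$
For small $c$, the right side of (8) is thus at most $e^{-\eta c_1/(2\tau^2)}V\le C\tau^2V$. Together with (5) and (7), this proves the lemma. ∎

*Proof of Theorem 1.* The distances among any $D$ points have a finite exponential moment, so polynomials in them are dense in the corresponding $L^2$ space. We may therefore assume that $f$ is a polynomial of order $D$ in $BB^\top$. We may also assume that $\mathbb Ef=0$.

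Let $s=1/(1+\varepsilon)\ge1/2$ and $v=s^2p$. Since $D\ge1$, we have $\delta\le c$. Also $R^2\le\sqrt{\delta p}$ and $n\le p^{3/2}$, so
$$D+4(p\|A\|_F^2)^{1/3}\le(c+4c^{1/6})\,p\le p-v$$
for small $c$. Hence Lemma 2 applies almost surely.

Put $x_i=v^{-1/4}a_i$ and $\widetilde\Phi(W)=\Phi(\sqrt v\,W)$. Then $\mathbb E[f\mid A]=\widetilde\Phi(W)$. By Lemma 2, the quantity $V$ attached to $\widetilde\Phi$ is at most $\operatorname{Var}f$.

Now take
$$t=\frac{R^2}{s\sqrt p},\qquad\lambda_0=\frac{\lambda_1}{s\sqrt p},\qquad\lambda=\frac s{\sqrt n},\qquad\tau=8\sqrt\delta .$$
The hypothesis $\sigma_{\rm MDS}\le s$ gives $\lambda_0\le\lambda$. The definition of $\delta$ gives $\tau\ge\max(\lambda,t)$ and $n\tau^2\ge1$. If $\mu$ is not balanced, then
$$\frac{t^3\lambda_0}{\lambda^2}=\frac{n\lambda_1R^6}{s^6p^2}=s^{-6}\sigma_{\rm seed}^8\le\tau^2.$$
So (3) holds in both cases. After decreasing $c$, Lemma 5 gives $\operatorname{Var}(\mathbb E[f\mid A])\le C\delta\operatorname{Var}f$. ∎

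### 5.5 Sharpness

*Proof of Theorem 2(a).* Apply Chebyshev's inequality along the top principal direction of $\mu$. Since $K=o(n)$, with probability tending to one
$$\|HA\|^2\ge(1-o(1))\,n\lambda_1\ge(1+\varepsilon)\,p\sqrt\beta .$$

Condition on such an $A$. Write $HA=A_1+A_2$, where $A_1$ is the leading term of the singular value decomposition. An orthogonal map of $\mathbb R^p$ sends $A_1+A_2$ to $A_1-A_2$ and preserves the law of $Z$. By convexity, $\mathbb E\|HB\|\ge\mathbb E\|A_1+HZ\|$.

The last expectation is even and convex in the amplitude of $A_1$, hence nondecreasing in it. By the rank-one transition [3], a spike with squared singular value $(1+\varepsilon)p\sqrt\beta$ produces a top singular value whose limit, divided by $\sqrt p$, is strictly larger than $1+\sqrt\beta$. Also $\|HZ\|/\sqrt p\to1+\sqrt\beta$. Gaussian concentration now gives $\|HB\|-\|HZ\|\ge c\sqrt p$ with probability tending to one.

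The leading eigenvector $\hat u$ of $\Gamma$ then satisfies
$$\|(HA)^\top\hat u\|\ge\|HB\|-\|HZ\|\ge\max\{c\sqrt p,\ \|HA\|-2\|HZ\|\}\ge c'\|HA\|.$$
So $\hat u$ has correlation at least $c'$ with $HAw$, where $w=(HA)^\top\hat u$. ∎

*Proof of Theorem 2(b).* For every $q$, the error has $L^q$ norm at most
$$C_q(R+\sqrt p)\le C_q\,n^{-\varepsilon}R^2\,(p^{-1/4}+n^{-\varepsilon}).$$
Apply Markov's inequality and a union bound. For clusters, threshold $\Delta_{12}$ to estimate whether $a_1=a_2$. ∎

*Proof of Theorem 2(c).* Let $L\asymp n^\gamma$ be even, let $e_0,\dots,e_L$ be orthonormal, and let $r>0$. Put $r_l=r$ for odd $l$ and $r_l=2r$ for even $l$. Consider the polygonal curve with vertices
$$m_l=r_l(e_{l-1}+e_l)+(-1)^l\frac r{\sqrt L}\,e_0,\qquad l=1,\dots,L.$$
Their mean $\bar m$ has coordinates $O(r/L)$. Let $\mu$ be uniform on the points $m_l-\bar m$, and let $l_i$ be the label of $a_i$.

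We have $R\asymp r$. The covariance has norm $O(r^2/L)$, trace of order $r^2$, and rank at most $L+1$. Hence $\lambda_1\asymp r^2/L$ and $K\asymp L$. The assumption on the noise becomes
$$p\sqrt{L/n}=O(n^{-4\varepsilon}r^4).\tag{9}$$
In particular $r^4\ge c\sqrt n$.

*Finding the seed.* Let $g=\mathbb E[\|a\|^2a]$. Since
$$\|m_l-\bar m\|^2=(5+3(-1)^l)\,r^2+O(r^2/\sqrt L),$$
we get $\langle g,e_0\rangle=3r^3/\sqrt L+O(r^3/L)$, and $\langle g,e_l\rangle=O(r^3/L)$ for $l\ge1$. With $\kappa=3r^4/\sqrt L$, it follows that
$$\langle g,m_l\rangle/\kappa=\mathbf 1_{l=1}+O(L^{-1/2}),\qquad\|g\|/\kappa=O(1/r).$$

For $i\ne i'$, form $\lfloor(n-2)/3\rfloor$ disjoint triples $(j,j',j'')$ from the other indices. Let $T_{ii'}$ be the average over these triples of
$$\frac1{2\kappa}\,(\Delta_{jj''}-\Delta_{j'j''})\,\langle b_j-b_{j'},\,b_i-b_{i'}\rangle.$$
The inner product is a linear combination of four entries of $\Delta$, so $T_{ii'}$ has order five.

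Given $b_i$ and $b_{i'}$, the terms are i.i.d. Their mean is $\langle g,b_i-b_{i'}\rangle/\kappa$, because $\mathbb E[\|b\|^2b]=g$. Given only $a_i$ and $a_{i'}$, each of the two random factors has all $L^q$ norms of size $O(\sqrt p+r^2)$. The Marcinkiewicz–Zygmund inequality and (9) then give, conditionally on $a_i,a_{i'}$,
$$\big\|T_{ii'}-(\mathbf 1_{l_i=1}-\mathbf 1_{l_{i'}=1})\big\|_{L^q}\le C_q\Big(\frac1{\sqrt L}+\frac1r+\sqrt{\frac Ln}\,\frac{p+r^4}{r^4}\Big)\le C_q'\,n^{-\varepsilon'}.\tag{10}$$
Here $\varepsilon'>0$ does not depend on $q$. With probability tending to one, class 1 is therefore exactly the set of $i$ such that $T_{ii'}>1/2$ for some $i'$.

Let $\xi=\mathbf 1_{l_1=1}-\mathbf 1_{l_2=1}$, which has variance of order $1/L$. For odd $q$ we have $\xi^q=\xi$, so (10) gives
$$\mathbb E(T_{12}^q-\xi)^2=O\big(n^{-2\varepsilon'}/L+n^{-2q\varepsilon'}\big).$$
This is $o(1/L)$ for a large fixed $q$. Thus $\mathcal E(T_{12}^q)\to1$.

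*Following the curve.* With probability tending to one, all classes have sizes of order $n/L$. Condition on such labels. For $l_i>l$, let $U_{il}$ be $p/n$ plus the average of $\Gamma_{ij}$ over the points $j$ in class $l$.

The signal part of $U_{il}$ is $2r^2\mathbf 1_{l_i=l+1}+O(r^2/\sqrt L)$. The part quadratic in the noise has mean $-p/n$, which cancels the added constant. By (9), the remaining fluctuation has all $L^q$ norms of size
$$O\big(r+\sqrt{pL/n}\big)=r^2\cdot O\big(1/r+(L/n)^{1/4}\big).$$

So with probability tending to one, for all $i$ and $l$ with $l_i>l$, we have $U_{il}>r^2$ exactly when $l_i=l+1$. On this event, thresholding recovers class $l+1$ from classes $1,\dots,l$. All labels follow by induction. ∎

### 5.6 Spectral methods

*Proof of Theorem 3.* Let $h=Cm(\log n)/D$. We may assume that $J$ meets $[-1,1]$ and that $h<2$, since otherwise the claim is trivial.

Jackson's theorem gives a polynomial of degree $O(1/h)$ that maps $[-1,1]$ into $[0,1]$, is at least $2/3$ on $J$, and is at most $1/3$ at distance more than $h$ from $J$. Compose it with the polynomial giving the probability of a majority of heads in $O(\log n)$ coin tosses. This yields $P:[-1,1]\to[0,1]$ with $P\ge1/2$ on $J$, and $P\le1/n$ at distance more than $h$ from $J$. For large $C$, the degree of $P$ is at most $D/m$.

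The entries of $P(M)$ thus have order $D$. Moreover,
$$\Pi_J\preceq2P(M),\qquad\operatorname{tr}P(M)^2\le\operatorname{tr}P(M)\le\min(n,\,N_J+1).$$
For $i\ne j$, the product $\varphi(a_i)\varphi(a_j)$ has mean zero and variance at most one. By Theorem 1,
$$\mathbb E\big[P(M)_{ij}\,\varphi(a_i)\varphi(a_j)\big]\le\big(C\delta\,\mathbb EP(M)_{ij}^2\big)^{1/2}.$$
Summing over $i,j$ gives
$$\mathbb E\,\boldsymbol\varphi^\top P(M)\boldsymbol\varphi\le n\big(C\delta\,\mathbb E\operatorname{tr}P(M)^2\big)^{1/2}+\mathbb E\operatorname{tr}P(M).$$
The claim follows from the trace bounds and $\delta\ge1/n$. ∎

### 5.7 Neighbor graphs

*Proof of Theorem 4.* Fix any points $a_i$ of norm at most $R$. We show that replacing $a_1$ by $0$ changes the law of $\mathcal G_k$ by $o(1)$ in total variation, uniformly in the points. Doing this for $a_1,\dots,a_m$ in turn proves the theorem.

Let $\zeta=\ell^{-8}$. Write $z_1=z'+\sqrt\zeta\,z''$, where $z'\sim\mathcal N(0,(1-\zeta)I)$ and $z''\sim\mathcal N(0,I)$ are independent. Form $z_1^\circ$ in the same way from $z'$ and an independent copy of $z''$. We compare three clouds:

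- the actual cloud $(b_1,\dots,b_n)$;
- the *probe* cloud $(z_1^\circ,b_2,\dots,b_n)$;
- the *null* cloud $(z_1^\circ,z_2,\dots,z_n)$.

We have $R^2\le\ell^{-10}\sqrt p$. By Gaussian tail bounds, with probability $1-o(1)$ every squared distance in the first two clouds is within $h=C\sqrt{\zeta p\log n}$ of its null value. We work on this event.

*The probe has the same neighbor sets.* In the null cloud, call $j$ a *candidate* of $i$ if its squared distance from $i$ exceeds the $k$-th smallest by at most $2h$. Call $i$ *fragile* if it has more than $k$ candidates.

Given point $i$, its squared distances to the other points are i.i.d. Each is a $\chi^2_{p-1}$ variable plus an independent term. Outside a set of mass $n^{-5}$, the $\chi^2_{p-1}$ density has logarithmic derivative $O(\sqrt{\log n/p})$. So the common distribution function $\Lambda$ satisfies
$$\Lambda(y+2h)\le(1+C\ell^{-3})\,\Lambda(y)+n^{-5}\qquad\text{for all }y.$$

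Apply $\Lambda$ to obtain uniform order statistics $U_{(1)}<U_{(2)}<\cdots$. With probability $1-O(n^{-2})$, we have $n^{-3}\le U_{(k)}\le C\ell/n$ and there are $O(\ell)$ candidates. Since $(U_{(k)}/U_{(k+1)})^k$ is uniform, $i$ is fragile with probability $O(k\ell^{-3})$.

In both the actual and the probe cloud, all neighbors are candidates. So the two sets $\mathcal N_1$ can differ only if $1$ is fragile. For $i\ne1$, the two sets $\mathcal N_i$ can differ only if $i$ is fragile and has $1$ as a candidate. By exchangeability of the null cloud, these events have total probability $O(k\ell^{-2}+1/n)=o(1)$.

We may therefore use the probe's neighbor sets, which involve neither $a_1$ nor $z''$. Let $J$ be the set of $j$ for which $\Delta_{1j}$ is then recorded. In expectation, point 1 is a candidate of $O(\ell)$ points. Hence $|J|\le\ell^3$ with probability $1-o(1)$.

*The recorded distances hide $a_1$.* Condition on everything except $z''$, and put $u=a_1+\sqrt\zeta\,z''$. Let $P$ be the orthogonal projection onto the span of the vectors $z'-b_j$, $j\in J$. The recorded distances depend on $u$ only through the independent variables $Pu$ and $\|(I-P)u\|^2$.

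With probability $1-o(1)$, for all $j,l\ge2$,
$$\langle z'-b_j,z'-b_l\rangle=(1-\zeta)p+p\mathbf 1_{j=l}+O(\sqrt{p\log n}),\qquad|\langle z'-b_j,a_1\rangle|\le R^2+CR\sqrt{\log n}.$$
The Gram matrix indexed by $J$ then has smallest eigenvalue at least $p/2$. Therefore
$$\|Pa_1\|^2\le C\ell^3(R^4+R^2\log n)/p=o(\zeta),$$
and replacing $a_1$ by $0$ changes the law of $Pu$ by $o(1)$.

Finally, $\|(I-P)u\|^2/\zeta$ has the law of $\chi^2_q+(\xi+\nu)^2$, where $q\ge p/2$, $\xi$ is an independent standard Gaussian, and $0\le\nu\le R/\sqrt\zeta$. The $\chi_q^2$ density is unimodal with maximum $O(p^{-1/2})$. Replacing $\nu$ by $0$ therefore changes this law by $O((\nu^2+\nu)/\sqrt p)=o(1)$. ∎

## 6. Conclusion

For data of effective dimension well below $n^{1/3}$, the noise level found by Peterfreund and Gavish for MDS limits every method of low order. With symmetry, this extends to effective dimension well below $n^{1/2}$. Beyond these ranges the limit is set by two other mechanisms, accurate individual distances and growth from a seed, and Theorem 1 shows that no further mechanism is available at low order. It remains open to find the best loss on the informative side of the transition for a general manifold.
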